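\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Div}{div}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\subjclass[2020]{Primary 34C07, Secondary 34C23, 34C37}
\keywords{Planar polynomial system, hyperbolic limit cycle, polycycle,
Abel equation, Poincar\'e disc}

\begin{document}

\title[Bifurcation diagram of Bacciotti's family]
{A short proof of the bifurcation diagram\\ of Bacciotti's quintic family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garc\'{\i}a-Salda\~na, Gasull and Giacomini proved, with extensive computer
algebra, that the system $\dot x=y^3-x^3$, $\dot y=-x+my^5$ has at most one limit
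cycle or polycycle, that it has none unless $0.547<m<0.6$, and that the limit cycle
is hyperbolic. We give a proof of their whole theorem that can be checked by hand.
It rests on one identity, which compares the rising and the falling side of an
orbit. The stability of the origin, the bound $0.6$, and the uniqueness and
hyperbolicity of the cycle are read from a single quadratic polynomial. The lower
bound, which becomes $400/729=0.5486\ldots$, needs only the positivity of two
explicit polynomials of degrees six and seven.
\end{abstract}

\maketitle

\section{Introduction and main results}

The quintic family
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\dot x=y^3-x^3,\\
\dot y=-x+my^5,\qquad m\in\mathbb{R},
\end{array}\right.
\end{equation}
goes back to a stability question raised by A.~Bacciotti in 1985. Galeotti and
Gori~\cite{GG} showed that it never has two limit cycles, and that it has none
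unless $0.36<m<0.6$.

Garc\'{\i}a-Salda\~na, Gasull and Giacomini~\cite[Thm.~1.1]{GGG} replaced $0.36$
by $0.547$ and extended both statements to polycycles. They also proved that the
limit cycle is hyperbolic, unstable and incompatible with a polycycle, that only
four phase portraits occur for $m>0$, and that the set $\mathcal M$ of parameters
with a heteroclinic polycycle is finite and non-empty. Their simulations pointed to
a single such parameter, close to $0.560115$. The bifurcation diagram was later
completed by Caubergh~\cite{Ca}.

The purpose of this paper is to prove all of this in a simpler way. We first fix
some notation. System~\eqref{sys} is invariant under $(x,y)\mapsto(-x,-y)$. For
$m>0$ its finite critical points are the origin and two hyperbolic saddles
$\pm\bp$, where $\bp=(m^{-1/4},m^{-1/4})$. Near $\bp$, one stable and one unstable
separatrix lie lower than $\bp$. We denote them by $W^s$ and $W^u$, and we call the
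other two the \emph{outer} separatrices. On the Poincar\'e disc, $\be$ and $\bn$
are the points at infinity of the positive $x$-axis and of the positive $y$-axis.

\begin{theorem}\label{main}
There is a value $m^*\in[400/729,3/5)\subset(0.547,0.6)$ for which the following
holds.
\begin{itemize}
\item[(i)] System~\eqref{sys} has a periodic orbit if and only if $m^*<m<3/5$.
This orbit is unique, hyperbolic and unstable.

\item[(ii)] For $m>0$, the critical points at infinity are the attracting nodes
$\pm\bn$ and the repellers $\pm\be$. The outer stable separatrix of $\bp$ comes
from $\be$, and the outer unstable one goes to $\bn$. The rest of the phase
portrait is given by Table~\ref{tab} and the symmetry.

\item[(iii)] System~\eqref{sys} has a polycycle if and only if $m=m^*$. This
polycycle is unique and consists of $\pm\bp$ and two heteroclinic orbits.
\end{itemize}
\end{theorem}

\begin{table}[ht]
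\begin{tabular}{ccccc}
\hline
 & parameter & origin & $\alpha$-limit of $W^s$ & $\omega$-limit of $W^u$\\
\hline
(a) & $0<m<m^*$   & attractor & $-\be$      & origin\\
(b) & $m=m^*$     & attractor & $-\bp$      & $-\bp$\\
(c) & $m^*<m<3/5$ & attractor & limit cycle & $-\bn$\\
(d) & $m\ge3/5$   & repeller  & origin      & $-\bn$\\
\hline
\end{tabular}
\medskip
\caption{The four phase portraits, labelled as in \cite[Fig.~1]{GGG}.}\label{tab}
\end{table}

This statement contains \cite[Thm.~1.1]{GGG}, with $\mathcal M=\{m^*\}$. Apart
from the small gain in the lower bound, what is new is the proof.

The argument of~\cite{GGG} divides the parameter line into several intervals and
builds a Dulac function or a trapping region for each of them. The signs are
controlled by applying Sturm's method to resultants and discriminants, one of which
has degree $2728$. It also uses hypergeometric functions, the tenth generalized
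Lyapunov constant, repeated blow-ups at infinity and the analytic dependence of the
separatrices on~$m$.

None of these tools appears below. We use one identity, Lemma~\ref{key}, twice.
The first use covers all $m>0$ at once and leads to the quadratic
polynomial~\eqref{J}. The second concerns the single value $m=400/729$. From the
general theory we take only textbook facts, see~\cite{Pe}: the index of a periodic
orbit, the local structure of a hyperbolic saddle and its continuity with respect
to parameters, and formula~\eqref{liou} for the derivative of a transition map.

Several ingredients come from earlier work. The reduction to an Abel equation of a
second order equation that is cubic in the velocity is classical, and so is the
translation that removes the quadratic term; see~\cite{Ka}, and~\cite{Ch} for the
center problem of such equations. Comparing two halves of an orbit is a standard
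device for Li\'enard systems, see~\cite{Zh}. The closest result to our
Proposition~\ref{uniq} is a recent criterion of Chen, Xiao and
Zhang~\cite[Sec.~2.2.2]{CXZ}, who apply it to other families. It assumes that the
function called $Q_0/2$ in Section~\ref{se:origin} changes sign once on each side
of the origin, and it gives uniqueness and hyperbolicity among the cycles contained
in a certain region. Our direct argument does not need to locate the cycles.
Finally, the uniqueness of $m^*$, and the idea of deducing it from the monotone
motion of the separatrices of a rescaled system, should be credited to~\cite{Ca}.

Section~\ref{se:pre} introduces a half-return map and proves the identity.
Sections~\ref{se:origin} and~\ref{se:uniq} contain its first use, and
Section~\ref{se:low} the second. The value $m^*$ is obtained in
Section~\ref{se:poly}, and Section~\ref{se:proof} assembles the proof of
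Theorem~\ref{main}.

\section{Preliminary results}\label{se:pre}

Until the last section we assume $m>0$, and we put $a=m^{-1/2}$. Dividing both
coordinates by $m^{-1/4}$ turns~\eqref{sys} into
\begin{equation}\label{sysa}
\dot x=a(y^3-x^3),\qquad \dot y=y^5-x.
\end{equation}
We call this vector field $X$. Now $\bp=(1,1)$, and the linear part of $X$ at $\bp$
has the eigenvectors $(\kappa,1)$, with eigenvalues $5-\kappa$, where
\begin{equation}\label{kappa}
\kappa-4-\frac{4}{\kappa-1}=3a.
\end{equation}
The left-hand side vanishes at $0$ and $5$ and increases on each side of $1$. So
the unstable direction has $0<\kappa<1$, the stable one has $\kappa>5$, and both
values increase strictly with~$a$.

\subsection{The half-return map}
We use the following regions of the half-plane $y>0$:
\begin{align*}
\cL&=\{y<1,\ x<y^5\}, & \cB&=\{y^5<x<y\},\\
\cR&=\{y<1,\ x>y\},   & \cT&=\{y>1,\ x<y^5\}.
\end{align*}
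The signs of $(\dot x,\dot y)$ are $(+,+)$ in $\cL$, $(+,-)$ in $\cB$ and $(-,-)$
in $\cR$. The flow crosses the common boundaries transversally, from $\cL$ to
$\cB$, from $\cB$ to $\cR$ and from $\cL$ to $\cT$.

\begin{lemma}\label{map}
The origin is monodromic. Moreover:
\begin{itemize}
\item[(i)] $W^u$ runs inside $\cR$ from $\bp$ to a point $(u,0)$ with $u>0$. In
backward time, $W^s$ runs inside $\cL$ from $\bp$ either to a point $(-\ell,0)$
with $\ell>0$, or to $-\be$. In the second case we put $\ell=\infty$.

\item[(ii)] For $s>\ell$, the orbit of $(-s,0)$ passes from $\cL$ to $\cT$. For
$0<s<\ell$, it goes through $\cL$, $\cB$ and $\cR$ and arrives at a point
$(\Pi(s),0)$. We call this piece of orbit the \emph{arch} of $s$.

\item[(iii)] The map $\Pi:(0,\ell)\to(0,u)$ is smooth and increasing. The arch of
$s$ shrinks to the origin as $s\to0$. If $\ell<\infty$, then $\Pi(s)\to u$ as
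$s\to\ell$.

\item[(iv)] The periodic orbits correspond one-to-one to the fixed points $s$ of
$\Pi$, and their multipliers are $\Pi'(s)^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Replacing $(x,y,t)$ by $(\varepsilon^2x,\varepsilon y,t/\varepsilon)$
makes~\eqref{sysa} an $O(\varepsilon^3)$ perturbation of the center $\dot x=ay^3$,
$\dot y=-x$. Hence the origin is monodromic, and small values of $s$ have arches,
which shrink to the origin with~$s$.

Both coordinates are monotone in each of $\cL$, $\cB$ and $\cR$, so a bounded
half-orbit that stays in one of these regions tends to a critical point. It follows
that a forward orbit in $\cL$ enters $\cB$, enters $\cT$ or tends to $\bp$, and
that a forward orbit in $\cB$ enters $\cR$. In $\cR$ we have
\[
0<\frac{dx}{dy}\le a\,\frac{x^3-y^3}{x-y}\le3ax^2 .
\]
Thus $1/x$ stays bounded, and the orbit reaches the positive $x$-axis.

By~\eqref{kappa}, $W^u$ lies in $\cR$ and $W^s$ lies in $\cL$ near $\bp$. In
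backward time $W^s$ can leave $\cL$ only through the $x$-axis, and until then a
small arch keeps it away from the origin. This proves~(i). Inside $\cL$, this arc
of $W^s$ separates $(-s,0)$ from $\cT$ if $s<\ell$, and from $\cB$ if $s>\ell$.
This proves~(ii).

The arches are disjoint, lie below $y=1$ and do not meet the arc of $W^u$ described
in~(i). As $s\to\ell<\infty$, they follow $W^s$ up to the saddle and then $W^u$.
This gives~(iii).

By the symmetry, the orbit of $(-s,0)$ cuts the $x$-axis successively at distances
$s,\Pi(s),\Pi^2(s),\dots$ from the origin, for as long as these are defined. This
sequence is monotone. A periodic orbit surrounds the origin, because the other
critical points have index $-1$. It cannot enter $\cT$, which is positively
invariant and where $\dot y>0$. Hence its sequence is infinite and periodic, and so
it is constant. Conversely, the arch of a fixed point and its symmetric image form
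a periodic orbit, with return map $\Pi\circ\Pi$.
\end{proof}

\subsection{Behavior at infinity}

\begin{lemma}\label{infty}
The critical points at infinity are the attracting nodes $\pm\bn$ and the repellers
$\pm\be$. The outer unstable separatrix of $\bp$ and the orbits of the points
$(-s,0)$, $s>\ell$, go to $\bn$. The outer stable separatrix of $\bp$ and the
orbits of the points $(s,0)$, $s>u$, come from $\be$.
\end{lemma}

\begin{proof}
In the charts $(x,y)=(v/z,1/z)$ and $(x,y)=(1/z,v/z)$, the field $z^4X$ is,
respectively,
\[
\left\{\begin{array}{l}
\dot v=-v+az^2(1-v^3)+v^2z^4,\\ \dot z=-z+vz^5,
\end{array}\right.
\quad
\left\{\begin{array}{l}
\dot v=v^5-z^4+avz^2(1-v^3),\\ \dot z=az^3(1-v^3).
\end{array}\right.
\]
In both charts the only critical point on $z=0$ is $v=0$. In the first it is an
attracting node. In the second it is a repeller, because
\[
v\dot v+z\dot z=v^6+z^2\big(a(1-v^3)(v^2+z^2)-vz^2\big)
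\]
is positive in a punctured neighborhood of it.

The first group of orbits in the statement enters $\cT$. There $y$ increases and
there is no critical point, so these orbits are unbounded. Since $\dot x$ has the
sign of $y-x$, we have $x=O(y)$. Hence $y\to\infty$ and $dx/dy=O(y^{-2})$, so they
tend to~$\bn$.

In backward time, the second group enters the part of $y>0$ that lies to the right
of the arc of $W^u$ from $\bp$ to $(u,0)$ and of the curve $x=y^5$, $y\ge1$. This
region is negatively invariant, and in it $x$ and $y$ increase in backward time.
Since $0<y<x^{1/5}$ there, we get $x\to\infty$ and $y/x\to0$.
\end{proof}

\subsection{An Abel equation for the two sides of an arch}
Substituting $x=y^5-\dot y$ in $\ddot y=5y^4\dot y-\dot x$ gives
$\ddot y=-g+f\dot y+h\dot y^2-a\dot y^3$, where
\[
g=ay^3(1-y^{12}),\qquad f=y^4(5-3ay^6),\qquad h=3ay^5 .
\]
Therefore $w=1/\dot y$, as a function of $y$, solves the Abel equation
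\begin{equation}\label{abel}
w'=gw^3-fw^2-hw+a .
\end{equation}

Fix the arch of some $s\in(0,\ell)$, and let $Y\in(0,1)$ be its height. Its rising
and falling sides give two solutions $w_1>0>w_2$ of~\eqref{abel} on $[0,Y)$, with
$w_1(0)=1/s$ and $w_2(0)=-1/\Pi(s)$. We set
\[
S=w_1+w_2,\qquad P=-w_1w_2>0 .
\]
At the top of the arch $\ddot y=-g(Y)<0$. So near the top, the time along the two
sides is $t=\psi(\mp\rho)$, where $\rho=\sqrt{Y-y}$ and $\psi$ is analytic with
$\psi'(0)>0$. Then $w_{1,2}=dt/dy=\pm\psi'(\mp\rho)/(2\rho)$. Consequently, as
$y\to Y$,
\begin{equation}\label{top}
S=O(1),\qquad P\sim\frac{\psi'(0)^2}{4(Y-y)},\qquad \frac{w_1}{w_2}\to-1 .
\end{equation}

\begin{lemma}\label{key}
Let $A$ and $C$ be smooth functions of $y\in[0,1)$ that vanish at $0$. Put
$\Lambda=S-A-CP$, so that $\Lambda(0)=1/s-1/\Pi(s)$. There is a positive function
$E$ on $[0,Y)$, with $E(0)=1$, such that
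\begin{equation}\label{id}
(E\Lambda)'=E\,(Q_0+Q_1P+Q_2P^2),
\end{equation}
where
\begin{align*}
Q_0&=gA^3-fA^2-hA+a(2+AC)-A',\\
Q_1&=gA(3+2AC)-f(2+AC)+hC+aC^2-C',\\
Q_2&=gC(1+AC).
\end{align*}
If $C\equiv0$, then $E\Lambda\to0$ as $y\to Y$.
\end{lemma}

\begin{proof}
Equation~\eqref{abel} gives
\begin{align*}
S'&=g(S^3+3SP)-f(S^2+2P)-hS+2a,\\
P'&=gP(S^2+2P)-fSP-2hP-aS.
\end{align*}
Thus $\Lambda'=S'-CP'-A'-C'P$ equals
\begin{multline*}
g\big(S^2(S-CP)+3SP-2CP^2\big)-f\big(S(S-CP)+2P\big)\\
-h(S-2CP)+a(2+CS)-A'-C'P .
\end{multline*}
This is a polynomial in $S$, and its value at $S=A+CP$ is $Q_0+Q_1P+Q_2P^2$.
Dividing it by $S-A-CP$ we obtain
\[
\Lambda'=\gamma\Lambda+Q_0+Q_1P+Q_2P^2,
\]
with $\gamma$ continuous on $[0,Y)$. So~\eqref{id} holds with
$E(y)=\exp(-\int_0^y\gamma)$. If $C\equiv0$, then
\[
\gamma=3gP+g(S^2+SA+A^2)-f(S+A)-h .
\]
In this case~\eqref{top} shows that $\Lambda$ is bounded and that
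$\int_0^Y\gamma=+\infty$.
\end{proof}

\section{Stability of the origin and non-existence of limit cycles for
$m\ge3/5$}\label{se:origin}

From now on we write
\[
\tau=y^6,\qquad r=5-3a\tau,\qquad k=1-\tau^2,
\]
so that $f=y^4r$ and $g=ay^3k$. In this section and the next one we apply
Lemma~\ref{key} with
\[
C\equiv0,\qquad A=\frac{2f}{3g}=\frac{2yr}{3ak}.
\]
Then $Q_1=Q_2=0$ and $Q_0=2a-hA-fA^2/3-A'$. Term by term,
\begin{multline*}
\tfrac{27}{2}a^2k^2Q_0=27a^3k^2-27a^2\tau rk-2\tau r^3\\
-9a(5-21a\tau+55\tau^2-15a\tau^3).
\end{multline*}
The terms in $\tau^3$ and $\tau^4$ cancel, and we are left with
\begin{equation}\label{J}
\tfrac{27}{2}a^2k^2Q_0=9a(3a^2-5)(1+\tau^2)+(54a^2-250)\,\tau .
\end{equation}
Moreover, integrating~\eqref{id} over $[0,Y)$ gives
\begin{equation}\label{disp}
\frac1{\Pi(s)}-\frac1s=\int_0^YE\,Q_0\,dy .
\end{equation}

\begin{proposition}\label{origin}
If $m\ge3/5$, then $\Pi(s)>s$ for all $s\in(0,\ell)$. Hence the origin is a
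repeller and there are no periodic orbits. If $0<m<3/5$, then $\Pi(s)<s$ for small
$s$, and the origin is an attractor.
\end{proposition}

\begin{proof}
The condition $m\ge3/5$ means $3a^2\le5$. In that case~\eqref{J} is negative for
all $\tau>0$. Otherwise it is positive for small $\tau$. Both claims now follow
from~\eqref{disp} and Lemma~\ref{map}.
\end{proof}

\section{Uniqueness and hyperbolicity of the limit cycle}\label{se:uniq}

Since $|\dot y|=|x|$ on the $x$-axis, the usual formula for the derivative of a
transition map reads
\begin{equation}\label{liou}
\Pi'(s)=\frac{s}{\Pi(s)}\,\exp\Big(\int\Div X\,dt\Big),
\end{equation}
where the integral is taken along the arch of $s$.

\begin{proposition}\label{uniq}
If $\Pi(s_0)=s_0$, then $\Pi'(s_0)>1$. Consequently $s_0$ is the only fixed point,
and $\Pi(s)>s$ on $(s_0,\ell)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{origin}, $3a^2>5$. Since $\tau+1/\tau$ is strictly decreasing
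on $(0,1)$, so is the right-hand side of~\eqref{J} divided by $\tau$. Hence
$(E\Lambda)'=EQ_0$ vanishes at most once, and there it passes from positive to
negative. For the arch of $s_0$, the function $E\Lambda$ vanishes at $0$ and tends
to $0$ at $Y$. Therefore $\Lambda>0$ on $(0,Y)$.

As $x=y^5-1/w$, we have $\Div X=5y^4-3ax^2=f+2h/w-3a/w^2$. With~\eqref{abel}, this
gives
\[
w\Div X=3gw^2-2fw-h-3\,w'/w .
\]
We now integrate along the arch, on which $dt=w\,dy$. The quotient $|w_1/w_2|$
equals $1$ at $y=0$ and, by~\eqref{top}, tends to $1$ at $y=Y$. So the terms $w'/w$
contribute nothing, and
\[
\int\Div X\,dt=\int_0^Y(w_1-w_2)(3gS-2f)\,dy
=3\int_0^Yg\,(w_1-w_2)\,\Lambda\,dy>0 .
\]
By~\eqref{liou}, $\Pi'(s_0)>1$. Finally, $\Pi(s)-s$ has positive derivative at each
of its zeros, so it has only one.
\end{proof}

The next lemma will prevent the limit cycle and the polycycle from coexisting.

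\begin{lemma}\label{edge}
Assume that $u<\ell$, or that $u=\ell$ and $a<5/3$. Then $\Pi(s)<s$ for all
$s\in(0,\ell)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{uniq}, it is enough to prove this for $s$ close to $\ell$. If
$u<\ell$ it is clear, because $\Pi<u$.

Let $u=\ell$ and $a<5/3$. Then $\Div X(\bp)=5-3a>0$. As $s\to\ell$, the time that
the arch spends in a fixed small neighborhood of $\bp$ tends to infinity, while the
time that it spends outside stays bounded. By~\eqref{liou}, $\Pi'(s)\to\infty$. So
$\Pi(s)-s$ increases to its limit $0$, and it is negative near~$\ell$.
\end{proof}

\section{Non-existence of limit cycles for $m=400/729$}\label{se:low}

One value of the parameter is enough for the lower bound, thanks to the
monotonicity proved in the next section.

\begin{proposition}\label{low}
If $a=27/20$, then $\Pi(s)<s$ for all $s\in(0,\ell)$. In particular, $u\le\ell$.
\end{proposition}

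\begin{proof}
We apply Lemma~\ref{key} with $A=yb$ and $C=y^5c$, where
\[
b=2a-3\tau,\qquad c=\frac{(1-\tau)(1+3\tau)}{4a}.
\]
These polynomials were found by trial. We will show that
\begin{equation}\label{pos}
Q_0+Q_1P+Q_2P^2>0\qquad\text{for } 0<y<1 \text{ and } P>0 .
\end{equation}
This suffices. Indeed, $E\Lambda$ is then increasing for every arch. Since
$C(Y)>0$, it is negative near $Y$ by~\eqref{top}. Hence $\Lambda(0)<0$, that is,
$\Pi(s)<s$. The inequality $u\le\ell$ then follows from Lemma~\ref{map}(iii).

For $0<\tau<1$ we have $|b|\le2a$ and $0<c\le1/(3a)$. So the polynomial
\[
z=AC=\tau bc=\tfrac1{18}(9\tau+8\tau^2-47\tau^3+30\tau^4)
\]
satisfies $|z|\le2/3$. The formulas of Lemma~\ref{key} become $Q_0=y^6q_0$,
$Q_1=y^4q_1$ and $Q_2=y^2q_2$, where
\begin{align*}
q_0&=21+ab(c-3)+b^2(abk-r),\\
q_1&=abk(3+2z)-r(2+z+c)+a\tau c^2-6\tau\,\frac{dc}{d\tau},\\
q_2&=a\tau kc\,(1+z)>0 .
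\end{align*}
We claim that the two polynomials
\[
F_1=q_1+6\tau k(1+z),\qquad F_2=(1+3\tau)\,q_0-36\tau(1+\tau)(1+z)
\]
are positive on $(0,1)$. Assume this for the moment. The inequality $F_2>0$ gives
$q_0>0$ and, after multiplication by $\tau k(1-\tau)(1+z)$, it gives
$4q_0q_2>36\tau^2k^2(1+z)^2$. Therefore
\[
Q_0+Q_1P+Q_2P^2\ge y^4P\,\big(q_1+2\sqrt{q_0q_2}\,\big)>y^4P\,F_1>0,
\]
which is~\eqref{pos}.

It remains to prove the claim. Expanding,
\begin{align*}
5400\,F_1={}&49-987\tau+11812\tau^2-26732\tau^3-21711\tau^4\\
&+127629\tau^5-95220\tau^6+18900\tau^7,\\
20000\,F_2={}&17241+25743\tau+156219\tau^2-1401053\tau^3\\
&+5041110\tau^4-4495900\tau^5+987000\tau^6 .
\end{align*}
Putting $\tau=\xi/(1+\xi)$, with $\xi>0$, we obtain
\begin{align*}
5400\,(1+\xi)^7F_1={}&(7-46\xi)^2+\xi^2(4803-20000\xi^2+41458\xi^4)\\
&+\xi^3(19238-8544\xi+6448\xi^2)+13740\xi^7,\\
20000\,(1+\xi)^6F_2={}&17241+129189\xi+2240198\xi^5+330360\xi^6\\
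&+\xi^2(543549-173927\xi+2291310\xi^2).
\end{align*}
The three trinomials in parentheses, the first one viewed as a quadratic in
$\xi^2$, have negative discriminant. So both expressions are positive.
\end{proof}

\section{Existence and uniqueness of the polycycle}\label{se:poly}

\begin{proposition}\label{poly}
There is $a^*\in(\sqrt{5/3},\,27/20]$ such that $u>\ell$ for $a<a^*$, $u=\ell$ for
$a=a^*$, and $u<\ell$ for $a>a^*$.
\end{proposition}

\begin{proof}
The number $u$ depends continuously on $a$. By Lemma~\ref{map}(ii), the
inequalities $u<\ell$ and $u>\ell$ say that the orbit of $(-u,0)$ passes from $\cL$
to $\cB$ and to $\cT$, respectively. Both crossings are transversal, so both
conditions are open in~$a$. For $a=\sqrt{5/3}<5/3$, Proposition~\ref{origin} and
Lemma~\ref{edge} force $u>\ell$. For $a=27/20$, Proposition~\ref{low} gives
$u\le\ell$. Hence $u=\ell$ for some $a^*$ in the stated interval.

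To finish, we show that $u$ is strictly decreasing in $a$ and that $\ell$ is
non-decreasing. Each of the two arcs in Lemma~\ref{map}(i) is the graph $x=\phi(y)$
of a solution of
\[
\frac{dx}{dy}=a\,G(x,y),\qquad G=\frac{x^3-y^3}{x-y^5},
\]
and $G>0$ along it, including its endpoint on the $x$-axis. Let $\tilde\phi$
describe the same arc for a parameter $\tilde a>a$. By~\eqref{kappa},
$\tilde\phi<\phi$ for $y$ slightly less than $1$. If the two graphs met below
$y=1$, then at the highest such point we would have $\tilde\phi'\le\phi'$, that is,
$\tilde aG\le aG$. This is impossible. So $\tilde\phi<\phi$ for all $y<1$ at which
both are defined, and hence $\tilde u<u$ and $\tilde\ell\ge\ell$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{se:proof}

For $m\le0$, the derivative of $2x^2+y^4$ along~\eqref{sys} is $4(my^8-x^4)$. So
this function decreases strictly along every non-constant solution, and there are
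neither periodic orbits nor polycycles.

Let $m>0$, and put $m^*=(a^*)^{-2}\in[400/729,3/5)$. The points at infinity and the
outer separatrices are described in Lemma~\ref{infty}, and the stability of the
origin in Proposition~\ref{origin}. By Proposition~\ref{poly} there are three
cases. In each of them we use Lemmas~\ref{map} and~\ref{infty} together with the
symmetry.

\begin{itemize}
\item If $m<m^*$, then $u<\ell$. By Lemma~\ref{edge}, $\Pi(s)<s$ on $(0,\ell)$. So
there is no periodic orbit, and $\Pi^n(u)\to0$, which means that $W^u$ tends to the
origin. The separatrix $W^s$ comes from $-\be$, either because $\ell=\infty$ or
because it passes through $(-\ell,0)$ with $\ell>u$. This is row~(a) of
Table~\ref{tab}.

\item If $m=m^*$, then $u=\ell$. Hence $W^u=-W^s$, and the two orbits $W^s$ and
$W^u$ form a heteroclinic polycycle with the saddles. Since $a^*<5/3$,
Lemma~\ref{edge} shows that there is no periodic orbit. This is row~(b).

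\item If $m>m^*$, then $u>\ell$, so $W^u$ goes to $-\bn$. The map $\Pi$ is a
bijection from $(0,\ell)$ onto $(0,u)$, and $\Pi(s)>s$ near $\ell$. In backward
time, $W^s$ cuts the $x$-axis at the distances $\Pi^{-n}(\ell)$ from the origin.
These decrease to the largest fixed point of $\Pi$, or to $0$ if there is none.

If $m<3/5$, then $\Pi(s)<s$ near $0$, so a fixed point exists. By
Proposition~\ref{uniq} it is unique, and the corresponding limit cycle is
hyperbolic and unstable. This is row~(c). If $m\ge3/5$, there is no fixed point by
Proposition~\ref{origin}. This is row~(d).
\end{itemize}

This proves (i) and (ii). Every critical point other than $\pm\bp$ is an attractor
or a repeller, so a polycycle must consist of connections between saddles. By~(ii),
such connections exist only for $m=m^*$, and then they are exactly $W^s$ and $W^u$.
This proves~(iii). \qed

\begin{thebibliography}{9}

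\bibitem{Ca} M. Caubergh, \emph{Bifurcation of the separatrix skeleton in some
1-parameter families of planar vector fields}, J. Differential Equations
\textbf{259} (2015), 989--1013.

\bibitem{CXZ} H. Chen, D. Xiao and R. Zhang, \emph{Some new criteria for the
uniqueness of limit cycles in Rayleigh--Li\'enard systems}, preprint (2026),
arXiv:2610.33114.

\bibitem{Ch} L. A. Cherkas, \emph{Conditions for a center for the equation
$yy'=\sum_{i=0}^3p_i(x)y^i$}, Differ. Uravn. \textbf{14} (1978), 1594--1600.

\bibitem{GG} M. Galeotti and F. Gori, \emph{Bifurcations and limit cycles in a
family of planar polynomial dynamical systems}, Rend. Sem. Mat. Univ. Politec.
Torino \textbf{46} (1988), 31--58.

\bibitem{GGG} J. D. Garc\'{\i}a-Salda\~na, A. Gasull and H. Giacomini,
\emph{Bifurcation diagram and stability for a one-parameter family of planar vector
fields}, J. Math. Anal. Appl. \textbf{413} (2014), 321--342; arXiv:1304.2163.

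\bibitem{Ka} E. Kamke, \emph{Differentialgleichungen. L\"osungsmethoden und
L\"osungen I}, Teubner, Stuttgart, 1977.

\bibitem{Pe} L. Perko, \emph{Differential Equations and Dynamical Systems}, third
edition, Springer, New York, 2001.

\bibitem{Zh} Z. Zhang, T. Ding, W. Huang and Z. Dong, \emph{Qualitative Theory of
Differential Equations}, Transl. Math. Monogr. 101, Amer. Math. Soc., Providence,
1992.

\end{thebibliography}

\end{document}
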